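\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PFA}{{\sf PFA}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\CH}{{\sf CH}}
\newcommand{\MA}{{\sf MA}_{\omega_1}}

\begin{document}

\title[Kottman's theorem for uncountable sets]{Kottman's theorem for uncountable sets and a dichotomy for all unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kottman's theorem upgrades the infinite $1$-separated set of unit vectors given by the Riesz lemma to an infinite $(1+)$-separated set. We prove that under the Proper Forcing Axiom the same upgrade is possible for uncountable sets in every Banach space. In fact, under this axiom every unit sphere either contains an uncountable $(1+)$-separated set or is covered by countably many balls of radii strictly less than $1$. Two examples show the limits of this dichotomy:
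\begin{enumerate}
\item In \ZFC\ there is a Banach space whose unit sphere has no uncountable $1$-separated subset and is not, for any $r<2$, a countable union of sets of diameter at most $r$. So radii cannot be replaced by diameters. This answers in the negative a question of Guzm\'an, Hru\v s\'ak and Koszmider.
\item Under the continuum hypothesis there is a Banach space whose unit sphere has an uncountable $1$-equilateral subset but no uncountable $(1+)$-separated subset.
\end{enumerate}
The main geometric step is that a weak$^*$ copy of $\omega_1$ in the dual ball yields an uncountable $\lambda$-separated set of unit vectors for every $\lambda<\sqrt[3]{2}$.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a Banach space is called $r$-separated if any two of its distinct points are at distance at least $r$, and $(r+)$-separated if they are at distance greater than $r$. The Riesz lemma gives an infinite $1$-separated subset of the unit sphere $S_\X$ of any infinite dimensional Banach space $\X$. Kottman \cite{kottman} improved this to $(1+)$-separated, and Elton and Odell \cite{eo} to $(1+\varepsilon)$-separated for some $\varepsilon>0$.

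For uncountable sets the theorem of Elton and Odell fails already in $c_0(\omega_1)$. The uncountable version of Kottman's theorem was proved for nonseparable reflexive spaces and $C(K)$ spaces by Kania and Kochanek \cite{kk}, and for spaces of sufficiently large density by H\'ajek, Kania and Russo \cite{hkr}. Koszmider \cite{concentrate} then refuted it in general. His example is a renorming of the Johnson--Lindenstrauss space $\X_\A$ of an almost disjoint family $\A$.

Guzm\'an, Hru\v s\'ak and Koszmider \cite{ghk} showed that the sphere of such a renorming can even be a countable union of sets of diameters less than $1$. They also proved that, under the Open Coloring Axiom, this is the only way in which the renormings they consider can fail to have uncountable $(1+)$-separated sets of unit vectors. In Section 9 of \cite{ghk} they asked whether such a dichotomy can consistently hold for all nonseparable Banach spaces. Dichotomies for several further classes of spaces were obtained in \cite{ramsey}.

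We show that the answer is negative, but that a dichotomy for all Banach spaces does hold once diameters are replaced by radii. Below \PFA\ stands for the Proper Forcing Axiom.

\begin{theorem}\label{thm-dich} Assume \PFA. For every Banach space $\X$ exactly one of the following holds.
\begin{enumerate}
\item $S_\X$ contains an uncountable $(1+)$-separated set.
\item $S_\X=\bigcup_{n\in\N}S_n$, where each $S_n$ lies in a ball of some radius $r_n<1$ and contains no uncountable $(r_n+)$-separated set.
\end{enumerate}
\end{theorem}
\begin{proof} If (1) fails, then Proposition \ref{cover} provides the balls, and Lemma \ref{ball} for $\lambda=1$ gives the rest of (2). If (2) holds, then each uncountable subset of $S_\X$ has two distinct points at distance at most $r_n<1$ for some $n$, so (1) fails.
\end{proof}

It follows that the passage from Riesz to Kottman can be made for uncountable sets, and we obtain a description of all the counterexamples to the uncountable version of Kottman's theorem.

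\begin{theorem}\label{thm-char} Assume \PFA. For every Banach space $\X$ the following are equivalent.
\begin{enumerate}
\item $S_\X$ contains no uncountable $(1+)$-separated set.
\item $S_\X$ contains no uncountable $1$-separated set.
\item $S_\X$ contains no uncountable $(1+\varepsilon)$-separated set for any $\varepsilon>0$, and there is a separable subspace $\Y\subseteq\X$ such that $\operatorname{dist}(x,\Y)<1$ for every $x\in S_\X$.
\end{enumerate}
\end{theorem}
\begin{proof} Clearly (2) implies (1). By Proposition \ref{cover} and Lemma \ref{radius}, (1) implies (3). Suppose that (3) holds and (2) fails. By Lemma \ref{radius} some ball of radius $r<1$ contains an uncountable $1$-separated set. Lemma \ref{ball} for $1<\lambda<1/r$ now contradicts (3).
\end{proof}

The examples of \cite{concentrate, ghk} start from a norm with the first property in (3), and add to it a term which secures the second one. By Theorem \ref{thm-char}, under \PFA\ every counterexample has both properties.

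Uncountable $1$-separated sets are often easy to find. For instance, $S_\X$ contains one whenever $\X$ has an uncountable equilateral set or an uncountable Auerbach system. So under \PFA\ each of these hypotheses yields an uncountable $(1+)$-separated set of unit vectors, with no further assumption on $\X$. For Auerbach systems this conclusion was obtained in \cite{hkr} when the system has cardinality $\cc^+$, and in \cite{ramsey} when the sphere is dichotomous in the sense of that paper.

The next theorem answers the question of \cite{ghk} within the isomorphic class of the spaces studied there.

\begin{theorem}\label{thm-zfc} Let $\A$ be any almost disjoint family of cardinality $\cc$. There is an equivalent norm on $\X_\A$ whose unit sphere contains no uncountable $1$-separated set and is not, for any $r<2$, the union of countably many sets of diameter at most $r$.
\end{theorem}
\begin{proof} Use Propositions \ref{zfc-ccc} and \ref{zfc-sigma}.
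\end{proof}

The closest earlier result is in \cite{ramsey}. It is a \ZFC\ example of a space $C_0(K)$ of density $\cc$ whose sphere, for some $r>1$, neither contains an uncountable $(r+)$-separated set nor is a countable union of sets of diameter at most $r$. Theorem \ref{thm-zfc} concerns the threshold $1$, which is the one in the question. We do not know whether a counterexample to the dichotomy with diameters can be found in \ZFC\ at density $\omega_1$ (Question \ref{q-omega1}).

Some hypothesis beyond \ZFC\ is needed in Theorems \ref{thm-dich} and \ref{thm-char}.

\begin{theorem}\label{thm-ch} Assume \CH. There is a Banach space whose unit sphere contains an uncountable $1$-equilateral set, is not covered by countably many balls of radii less than $1$, and contains no uncountable $(1+)$-separated set.
\end{theorem}
\begin{proof} Use Propositions \ref{ch-equi} and \ref{ch-no}.
\end{proof}

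Thus the dichotomy is independent of \ZFC, provided that \PFA\ is consistent. Its proof goes through the weak$^*$ topology of the dual ball, and the following intermediate result is an uncountable version of the theorem of Elton and Odell with an absolute constant.

\begin{theorem}\label{thm-eo} Assume \PFA. If the dual ball of a Banach space $\X$ is not weak$^*$ sequential, then $S_\X$ contains an uncountable $(\lambda+)$-separated set for every $\lambda<\sqrt[3]{2}$.
\end{theorem}
\begin{proof} Use Theorem \ref{balogh} and Proposition \ref{tight}.
\end{proof}

Mart\'inez-Cervantes and Poveda \cite{mcp} proved that under \PFA\ the spaces in Theorem \ref{thm-eo} are exactly those without Corson's property (C). The theorem may be compared with the result of Kryczka and Prus \cite{kp} that the sphere of a nonreflexive space contains an infinite $\lambda$-separated set for every $\lambda<\sqrt[5]{4}$.

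The paper is organized as follows. Section 2 collects notation and the known results that we use. Section 3 shows that under \PFA\ a space with no uncountable $(1+)$-separated set of unit vectors has a countably tight dual ball. In Section 4 we use countable tightness and Martin's axiom to complete the proof of the dichotomy. Sections 5 and 6 contain the two examples and do not depend on Sections 3 and 4. Section 7 lists some questions.

\section{Preliminaries}

\subsection{Notation and terminology}
Banach spaces are real and their subspaces are closed. The closed ball with center $x$ and radius $r>0$ is denoted by $B(x,r)$, and $B_\X=B(0,1)$. Subsets of a dual space always carry the weak$^*$ topology. A set is $r$-equilateral if all distances between its distinct points equal $r$.

We identify $m\in\N$ with $\{0,\dots,m-1\}$, and $1_A$ is the characteristic function of $A$. For distinct $u,v\in2^\N$, $\Delta(u,v)$ is the least $n$ with $u(n)\neq v(n)$. A copy of $\omega_1$ is a space homeomorphic to $\omega_1$ with the order topology. A space is countably tight if each point in the closure of a set is in the closure of a countable subset of that set. It is $\omega$-bounded if each of its countable subsets has compact closure.

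For set theory we refer to \cite{jech}. Recall that \PFA\ implies $\MA$, which in turn implies $2^{\omega_1}=\cc$.

\subsection{Separated sets and balls}
The first lemma is well known.

\begin{lemma}\label{ball} Let $\lambda\geq1$. If a ball of radius $t$ in $\X$ contains an uncountable $(\lambda t+)$-separated set, then $S_\X$ contains an uncountable $(\lambda+)$-separated set.
\end{lemma}
\begin{proof} We may assume that the ball is $B_\X$. Let $x,y$ be distinct points of the set. As $\|x-y\|>1$, both are nonzero. Put $x'=x/\|x\|$ and $y'=y/\|y\|$. The convex function $s\mapsto\|x-sy\|$ is at most $1$ at $s=0$ and exceeds $1$ at $s=1$, so it is nondecreasing on $[1,\infty)$. Hence $\|x-y'\|\geq\|x-y\|$. The same argument for $s\mapsto\|y'-sx\|$ gives $\|x'-y'\|\geq\|x-y'\|>\lambda$.
\end{proof}

\begin{lemma}\label{radius} The following are equivalent for a Banach space $\X$.
\begin{enumerate}
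\item $S_\X$ is covered by countably many balls of radii less than $1$.
\item There is a separable subspace $\Y$ with $\operatorname{dist}(x,\Y)<1$ for all $x\in S_\X$.
\end{enumerate}
If these conditions fail, then there are $x_\alpha\in S_\X$ and $f_\alpha\in S_{\X^*}$ for $\alpha<\omega_1$ such that $f_\alpha(x_\alpha)=1$ and $f_\alpha(x_\beta)=0$ whenever $\beta<\alpha$.
\end{lemma}
\begin{proof} Given (1), let $\Y$ be generated by the centers. Given (2), use the balls with rational radii less than $1$ and centers in a countable dense subset of $\Y$. If (2) fails, choose recursively $x_\alpha\in S_\X$ at distance $1$ from the closed span of $\{x_\beta:\beta<\alpha\}$, and obtain $f_\alpha$ from the Hahn--Banach theorem.
\end{proof}

\subsection{Results from topology}

\begin{theorem}[Malykhin \cite{malykhin}]\label{malykhin} A finite product of countably tight compact Hausdorff spaces is countably tight.
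\end{theorem}

\begin{theorem}[Balogh \cite{balogh}]\label{balogh} Assume \PFA. Every countably tight compact Hausdorff space is sequential.
\end{theorem}

The next theorem is proved in Section 4 of \cite{bdh}. Results of this kind go back to Fremlin \cite{fremlin} and Balogh \cite{balogh}. We shall apply it only to spaces of weight at most $\omega_1$.

\begin{theorem}[Bella, Dow, Hern\'andez-Guti\'errez]\label{copy} Assume \PFA. Every $\omega$-bounded noncompact Tychonoff space of cardinality at most $\cc$ contains a copy of $\omega_1$.
\end{theorem}

\section{Copies of $\omega_1$ in the dual ball and separated sets}

A copy of $\omega_1$ in the dual ball produces a long version of the triangular system with which James \cite{james} characterized nonreflexivity. If there are no uncountable $(\lambda+)$-separated sets of unit vectors, we can double the height of such a system while multiplying the norms by only $\lambda^3$ (Lemma \ref{doubling}). For $\lambda^3<2$ this cannot be repeated indefinitely. Only the last proposition of the section uses \PFA.

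To do the doubling we need to keep some terms of a sum fixed while the others vary. For this we use the Fubini powers of the ideal of countable sets.

\begin{definition} For $A\subseteq\omega_1^{k+n}$ and $s\in\omega_1^k$ put $A_s=\{t\in\omega_1^n:s^\frown t\in A\}$. A subset of $\omega_1$ is large if it is uncountable. A set $A\subseteq\omega_1^{1+n}$ is large if $A_\beta$ is large for uncountably many $\beta<\omega_1$.
\end{definition}

Induction on the length of the tuples gives the following facts.
\begin{enumerate}[(L1)]
\item The subsets of $\omega_1^n$ which are not large form a proper $\sigma$-ideal.
\item $A\subseteq\omega_1^{k+n}$ is large if and only if $\{s\in\omega_1^k:A_s\text{ is large}\}$ is large.
\item If $A\subseteq\omega_1^n$ is large and $\gamma<\omega_1$, then $A$ contains a tuple $(\beta_1,\dots,\beta_n)$ with $\gamma<\beta_1<\dots<\beta_n$.
\end{enumerate}

\begin{lemma}\label{merge} Suppose that $\lambda\geq1$ and that $S_\X$ contains no uncountable $(\lambda+)$-separated set. Let $A\subseteq\omega_1^n$ be large, and let the vectors $z_s$ for $s\in A$ lie in a ball of radius $t$. Then
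$$A'=\{s^\frown s':s,s'\in A,\ \|z_s-z_{s'}\|\leq\lambda t\}$$
is large.
\end{lemma}
\begin{proof} Let $N=\{s\in A:A'_s\text{ is not large}\}$. If $N$ were large, (L1) would allow us to choose recursively $s_\xi\in N\setminus\bigcup_{\zeta<\xi}A'_{s_\zeta}$ for $\xi<\omega_1$. Then $\|z_{s_\zeta}-z_{s_\xi}\|>\lambda t$ for all $\zeta<\xi$, contrary to Lemma \ref{ball}. So $A\setminus N$ is large, and we apply (L2).
\end{proof}

\begin{definition} Let $c,e>0$. A $(c,e)$-staircase in $\X$ consists of vectors $y_\beta\in B_\X$ and functionals $\varphi_\alpha\in B_{\X^*}$ for $\alpha,\beta<\omega_1$ such that
$$|\varphi_\alpha(y_\beta)-c|\leq e\ \text{ if }\alpha\leq\beta,\qquad \varphi_\alpha(y_\beta)=0\ \text{ if }\alpha>\beta.$$
\end{definition}

\begin{lemma}\label{staircase} Suppose that $B_{\X^*}$ contains a copy of $\omega_1$. Then there is $c>0$ such that $\X$ has a $(c,e)$-staircase for every $e>0$.
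\end{lemma}
\begin{proof} Let $\delta\mapsto u_\delta$ be a continuous injection of $\omega_1$ into $B_{\X^*}$. For $x\in\X$ the function $\delta\mapsto u_\delta(x)$ is continuous on $\omega_1$, so it is eventually equal to a constant $u(x)$. This defines $u\in B_{\X^*}$. Put $v_\delta=(u_\delta-u)/2$. Then for each $x$ we have $v_\delta(x)=0$ for all sufficiently large $\delta$.

At most one $v_\delta$ is zero. So there is $c>0$ such that the set $S$ of limit ordinals $\delta$ with $\|v_\delta\|>c$ is stationary. For $\delta\in S$ choose $w_\delta\in B_\X$ with $v_\delta(w_\delta)=c$.

Fix $e>0$. By continuity, for each $\delta\in S$ there is $\gamma_\delta<\delta$ such that $|v_\alpha(w_\delta)-c|\leq e$ whenever $\gamma_\delta<\alpha\leq\delta$. By the Pressing Down Lemma, $\gamma_\delta$ takes one value on an uncountable $S'\subseteq S$. Choose an increasing sequence $(\delta_\xi)_{\xi<\omega_1}$ in $S'$ such that $v_\alpha(w_{\delta_\xi})=0$ for all $\alpha\geq\delta_{\xi+1}$. Then $y_\xi=w_{\delta_\xi}$ and $\varphi_\xi=v_{\delta_\xi}$ form a $(c,e)$-staircase.
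\end{proof}

\begin{lemma}\label{doubling} Suppose that $\lambda\geq1$ and that $S_\X$ contains no uncountable $(\lambda+)$-separated set. If $\X$ has a $(c,e)$-staircase, then it has a $(2c/\lambda^3,4e/\lambda^3)$-staircase.
\end{lemma}
\begin{proof} Let $(y_\beta)$, $(\varphi_\alpha)$ be a $(c,e)$-staircase. We apply Lemma \ref{merge} three times. First, the pairs $(\beta_1,\beta_2)$ with $\|y_{\beta_1}-y_{\beta_2}\|\leq\lambda$ form a large set. These differences lie in $B(0,\lambda)$, so the quadruples with
$$\|y_{\beta_1}-y_{\beta_2}-y_{\beta_3}+y_{\beta_4}\|\leq\lambda^2$$
form a large set. Hence we can fix $\beta_1$ so that the triples $(\beta_2,\beta_3,\beta_4)$ with
$$y_{\beta_2}+y_{\beta_3}-y_{\beta_4}\in B(y_{\beta_1},\lambda^2)$$
form a large set. The third application, to this ball, shows that the sextuples with
$$\|(y_{\gamma_1}+y_{\gamma_2}-y_{\gamma_3})-(y_{\gamma_4}+y_{\gamma_5}-y_{\gamma_6})\|\leq\lambda^3$$
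form a large set. By (L2) we can fix $\gamma_1,\gamma_2$ and a large $C\subseteq\omega_1^4$ such that for every $t\in C$ the vector
$$w_t=y_{t_1}+y_{t_2}+y_{t_3}-y_{t_4}-y_{\gamma_1}-y_{\gamma_2}$$
has norm at most $\lambda^3$.

Using (L3), choose increasing tuples $t^\xi\in C$ for $\xi<\omega_1$, each lying above $\gamma_1$, $\gamma_2$ and all the earlier tuples. Let $\psi_\xi=\varphi_{t^\xi_1}$. Each $\psi_\xi$ vanishes at $y_{\gamma_1}$ and $y_{\gamma_2}$. If $\xi\leq\zeta$, then its value at each $y_{t^\zeta_i}$ is within $e$ of $c$, so $|\psi_\xi(w_{t^\zeta})-2c|\leq4e$. If $\xi>\zeta$, then $\psi_\xi(w_{t^\zeta})=0$. So the vectors $w_{t^\xi}/\lambda^3$ and the functionals $\psi_\xi$ are as required.
\end{proof}

\begin{proposition}\label{copy-sep} If $B_{\X^*}$ contains a copy of $\omega_1$, then $S_\X$ contains an uncountable $(\lambda+)$-separated set for every $\lambda<\sqrt[3]{2}$.
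\end{proposition}
\begin{proof} Suppose that this fails for some $\lambda$, where we may assume that $\lambda\geq1$. Let $c$ be as in Lemma \ref{staircase}. By Lemma \ref{doubling}, for all $m\in\N$ and $e>0$ there is a $((2/\lambda^3)^mc,(4/\lambda^3)^me)$-staircase. In any staircase $\varphi_0(y_0)\leq1$, so
$$(2/\lambda^3)^mc\leq1+(4/\lambda^3)^me.$$
Letting $e\to0$ we obtain $(2/\lambda^3)^mc\leq1$ for all $m$. This is impossible, as $\lambda^3<2$.
\end{proof}

\begin{proposition}\label{tight} Assume \PFA. If $B_{\X^*}$ is not countably tight, then $S_\X$ contains an uncountable $(\lambda+)$-separated set for every $\lambda<\sqrt[3]{2}$.
\end{proposition}
\begin{proof} Fix $A\subseteq B_{\X^*}$ and $g\in\overline A$ which is not in the closure of any countable subset of $A$. Let $C\subseteq B_{\X^*}$ be the union of the closures of all countable subsets of $(A-g)/2$. Then $C$ is $\omega$-bounded and $0\in\overline C\setminus C$.

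For every sequence $(e_i)$ in $\X$ some element of $C$ vanishes at all the $e_i$. Indeed, take a cluster point of a sequence $g_n\in C$ with $|g_n(e_i)|<2^{-n}$ for $i\leq n$. We can therefore choose recursively finite sets $E_\alpha\subseteq\X$ and functionals $h_\alpha\in C$ for $\alpha<\omega_1$ such that
\begin{enumerate}
\item $\max_{y\in E_\alpha}|h_\beta(y)|\geq1$ for all $\beta<\alpha$,
\item $h_\alpha$ vanishes on $\bigcup_{\beta\leq\alpha}E_\beta$.
\end{enumerate}
The set $E_\alpha$ exists because $0$ is not in the closure of $\{h_\beta:\beta<\alpha\}$.

Let $\Z$ be the closed span of $\bigcup_{\alpha<\omega_1}E_\alpha$, and let
$$H=\bigcup_{\alpha<\omega_1}\overline{\{h_\beta|\Z:\beta<\alpha\}}\subseteq B_{\Z^*}.$$
As an increasing union of $\omega_1$ compact sets, $H$ is $\omega$-bounded. By (1) we have $0\notin H$, and by (2) we have $0\in\overline H$, so $H$ is not compact. Also $|H|\leq\cc^{\omega_1}=\cc$, since $\Z$ has density at most $\omega_1$. By Theorem \ref{copy}, $B_{\Z^*}$ contains a copy of $\omega_1$. Now apply Proposition \ref{copy-sep} to $\Z$.
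\end{proof}

\section{Countably tight dual balls and Martin's axiom}

In this section we perturb the vectors $x_\alpha$ of Lemma \ref{radius} so that uncountably many of them become $(1+)$-separated. The perturbations subtract small multiples of earlier vectors, as in the treatment of Auerbach systems in \cite{hkr}. They are chosen by a c.c.c.\ partial order. Deriving the c.c.c.\ from the countable tightness of finite powers is an idea of Szentmikl\'ossy \cite{szent}.

Until the end of the proof of Proposition \ref{ma} we fix a Banach space $\X$, and $x_\alpha\in S_\X$, $f_\alpha\in S_{\X^*}$ for $\alpha<\omega_1$, such that
\begin{itemize}
\item $f_\alpha(x_\alpha)=1$, and $f_\alpha(x_\beta)=0$ for $\beta<\alpha$,
\item $\X$ is the closed span of $\{x_\alpha:\alpha<\omega_1\}$,
\item $B_{\X^*}$ is countably tight.
\end{itemize}
Let $D_\alpha$ be the countable set of all unit vectors of the form $x_\alpha+y$, where $y$ is a rational linear combination of $\{x_\beta:\beta<\alpha\}$. For $z\in D_\alpha$ we have $f_\alpha(z)=1$, and $f_\gamma(z)=0$ for all $\gamma>\alpha$.

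\begin{lemma}\label{perturb} Let $n\geq1$, let $0<\varepsilon\leq1$ be rational and let $\alpha_1<\dots<\alpha_n<\beta$. Suppose that $w_i\in D_{\alpha_i}$, $z\in D_\beta$ and $|f_{\alpha_i}(z)|<\varepsilon4^{-n}/2$ for all $i\leq n$. Then there is $z'\in D_\beta$ such that $\|z'-z\|<\varepsilon/3$ and $\|z'-w_i\|>1$ for all $i\leq n$.
\end{lemma}
\begin{proof} Put $t_i=\varepsilon4^{-i}$, and for $I\subseteq\{1,\dots,n\}$ put $z_I=z-\sum_{j\in I}t_jw_j$. Let $I$ be maximal under inclusion among the sets with $\|z_I\|\leq1$. There are such sets, since $z_\emptyset=z$. Let $z'=z_I$. As $f_\beta(z')=1$, we have $z'\in D_\beta$, and clearly $\|z'-z\|<\varepsilon/3$.

Let $i\in I$. Since $f_{\alpha_i}(w_j)=0$ for $j<i$,
$$f_{\alpha_i}(z')\leq f_{\alpha_i}(z)-t_i+\sum_{j>i}t_j<\frac{t_i}{2}-t_i+\frac{t_i}{3}<0.$$
Hence $\|w_i-z'\|\geq f_{\alpha_i}(w_i-z')>1$.

Now let $i\notin I$. If $\|z'-w_i\|\leq1$, then
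$$z_{I\cup\{i\}}=(1-t_i)z'+t_i(z'-w_i)$$
has norm at most $1$, which contradicts the maximality of $I$.
\end{proof}

\begin{definition} The partial order $\PP$ consists of all $p=(F_p,(z^p_\alpha)_{\alpha\in F_p},\varepsilon_p)$ such that $F_p\subseteq\omega_1$ is finite, $z^p_\alpha\in D_\alpha$, $\varepsilon_p\in(0,1]$ is rational, and
$$\|z^p_\alpha-z^p_\beta\|>1+2\varepsilon_p\quad\text{for distinct }\alpha,\beta\in F_p.$$
We put $q\leq p$ if $F_q\supseteq F_p$, $\varepsilon_q\leq\varepsilon_p$ and $\|z^q_\alpha-z^p_\alpha\|\leq\varepsilon_p-\varepsilon_q$ for all $\alpha\in F_p$.
\end{definition}

\begin{lemma}\label{ccc} $\PP$ satisfies the c.c.c.
\end{lemma}
\begin{proof} Let $p_\xi\in\PP$ for $\xi<\omega_1$. By the $\Delta$-system lemma and the countability of the sets $D_\alpha$, we may assume the following.
\begin{itemize}
\item $F_{p_\xi}$ is the disjoint union of a fixed set $R$ and an $n$-element set $a_\xi$, where $n\geq1$ is fixed, and $\max a_\xi<\min a_\zeta$ for $\xi<\zeta$.
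\item $\varepsilon_{p_\xi}=\varepsilon$ for all $\xi$.
\item For $\alpha\in R$ the vector $z^{p_\xi}_\alpha$ does not depend on $\xi$.
\end{itemize}
(If $n=0$, the conditions are all equal.)

Consider the points $\Phi_\xi=(f_\alpha)_{\alpha\in a_\xi}$ of $(B_{\X^*})^n$. Every $x\in\X$ is in the closed span of countably many of the $x_\beta$, so $f_\alpha(x)=0$ for all sufficiently large $\alpha$. Hence $0$ is in the closure of $\{\Phi_\xi:\xi<\omega_1\}$. By Theorem \ref{malykhin} there is $\zeta<\omega_1$ such that $0$ is in the closure of $\{\Phi_\xi:\xi<\zeta\}$. So there is $\xi<\zeta$ with
$$|f_\alpha(z^{p_\zeta}_\beta)|<\varepsilon4^{-n}/2\quad\text{for all }\alpha\in a_\xi\text{ and }\beta\in a_\zeta.$$

Let $F_q=R\cup a_\xi\cup a_\zeta$, and let $z^q_\alpha=z^{p_\xi}_\alpha$ for $\alpha\in R\cup a_\xi$. For each $\beta\in a_\zeta$, Lemma \ref{perturb} gives $z^q_\beta\in D_\beta$ such that $\|z^q_\beta-z^{p_\zeta}_\beta\|<\varepsilon/3$ and $\|z^q_\beta-z^q_\alpha\|>1$ for all $\alpha\in a_\xi$.

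For distinct $\alpha,\beta\in R\cup a_\xi$ the distance $\|z^q_\alpha-z^q_\beta\|$ exceeds $1+2\varepsilon$. For distinct $\alpha,\beta\in R\cup a_\zeta$ it exceeds $1+2\varepsilon-2\varepsilon/3$. So all these finitely many distances exceed $1$, and there is a positive rational $\varepsilon_q\leq\varepsilon/2$ for which $q\in\PP$. Then $q\leq p_\xi$ and $q\leq p_\zeta$.
\end{proof}

\begin{proposition}\label{ma} Assume $\MA$. If $\X$ is as above, then $S_\X$ contains an uncountable $(1+)$-separated set.
\end{proposition}
\begin{proof} We claim that there is $p_0\in\PP$ below which each of the sets $\{q:F_q\not\subseteq\gamma\}$, for $\gamma<\omega_1$, is dense. Otherwise there is a maximal antichain of conditions $p$, each with a bound $\gamma_p<\omega_1$ such that $F_q\subseteq\gamma_p$ for all $q\leq p$. By Lemma \ref{ccc} some $\gamma<\omega_1$ exceeds all these bounds. Then the condition $(\{\gamma\},(x_\gamma),1)$ is incompatible with every member of the antichain, which is a contradiction.

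The sets $\{q:\varepsilon_q<2^{-k}\}$ for $k\in\N$ are dense as well. By $\MA$ there is a filter $\GG$ containing $p_0$ and meeting all these $\omega_1$ sets. So $\Gamma=\bigcup_{p\in\GG}F_p$ is uncountable.

For $\alpha\in\Gamma$, the balls $B(z^p_\alpha,\varepsilon_p)$ with $p\in\GG$ and $\alpha\in F_p$ form a downward directed family with arbitrarily small radii. Let $z_\alpha$ be their common point. It is a limit of unit vectors, so $z_\alpha\in S_\X$. Given distinct $\alpha,\beta\in\Gamma$, choose $p\in\GG$ with $\alpha,\beta\in F_p$. Then
$$\|z_\alpha-z_\beta\|\geq\|z^p_\alpha-z^p_\beta\|-2\varepsilon_p>1.\qedhere$$
\end{proof}

\begin{proposition}\label{cover} Assume \PFA, and let $\X$ be any Banach space. If $S_\X$ contains no uncountable $(1+)$-separated set, then it is covered by countably many balls of radii less than $1$.
\end{proposition}
\begin{proof} Suppose that there is no such cover. Let $x_\alpha$ and $f_\alpha$ be as in Lemma \ref{radius}, and let $\Z$ be the closed span of the $x_\alpha$. The sphere $S_\Z$ contains no uncountable $(1+)$-separated set, so $B_{\Z^*}$ is countably tight by Proposition \ref{tight}. This contradicts Proposition \ref{ma} applied to $\Z$, the vectors $x_\alpha$ and the functionals $f_\alpha|\Z$.
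\end{proof}

\section{Renormings of the spaces $\X_\A$ induced by a graph}

In this section we prove Theorem \ref{thm-zfc}, working in \ZFC. We build a graph into the norm of $\X_\A$, and then add the $\ell_2$ term used in \cite{concentrate, ghk}. The graph is a variant of Todorcevic's example of a c.c.c.\ partial order which is not $\sigma$-linked \cite{todorcevic}.

\begin{lemma}\label{graph} There is a graph $G$ on $2^\N$ with the following properties.
\begin{enumerate}
\item Whenever $2^\N=\bigcup_{n\in\N}C_n$, some $C_n$ contains both ends of an edge.
\item Every uncountable family of pairwise disjoint finite subsets of $2^\N$ has two distinct members with no edge between them.
\end{enumerate}
\end{lemma}
\begin{proof} There are $\cc$ sequences $(D_n)_{n\in\N}$ of countable subsets of $2^\N$. By recursion of length $\cc$, assign to each of them a point $v\notin\bigcup_nD_n$, using different points for different sequences. For each $n$ with $v\in\overline{D_n}$ pick $u_n\in D_n$ with $\Delta(u_n,v)\geq n$, and let $N(v)$ be the set of these $u_n$. For unassigned points $v$ put $N(v)=\emptyset$. In both cases $N(v)$ is countable, $v\notin N(v)$, and $N(v)$ has no accumulation point other than $v$. The edges of $G$ are the pairs $\{u,v\}$ with $u\in N(v)$.

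For (1), let $D_n$ be a countable dense subset of $C_n$, and let $v$ be the point assigned to $(D_n)_{n\in\N}$. If $v\in C_n$, then $v\in\overline{D_n}$, so $\{u_n,v\}$ is an edge contained in $C_n$.

For (2), write $N[F]=\bigcup_{v\in F}N(v)$. We may assume that all members of the family have $k$ elements, and view them as points of $(2^\N)^k$. Choose distinct members $F_m$ converging to some $(v_1,\dots,v_k)$. Then choose a member $F$ disjoint from the countable set
$$\{v_1,\dots,v_k\}\cup\bigcup_{m\in\N}(F_m\cup N[F_m]).$$
All accumulation points of $N[F]$ are in $F$, so no $v_i$ is one of them. As the sets $F_m$ are pairwise disjoint, only finitely many of them meet $N[F]$. For any other $m$ there is no edge between $F$ and $F_m$.
\end{proof}

Let $\A=\{A_v:v\in2^\N\}$ be a family of infinite subsets of $\N$ such that $A_u\cap A_v$ is finite for $u\neq v$. The Johnson--Lindenstrauss space $\X_\A$ (see \cite{jl}) is the closed span in $\ell_\infty$ of $c_0\cup\{1_A:A\in\A\}$. For $f\in\X_\A$ and $v\in2^\N$ the limit $\hat f(v)=\lim_{n\in A_v}f(n)$ exists, because it exists for the generators. With $G$ as in Lemma \ref{graph}, put
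\begin{align*}
\nu(f)&=\max\Big\{\tfrac12\|f\|_\infty,\ \sup_{v\in2^\N}|\hat f(v)|,\ \sup_{\{u,v\}\in G}\big(|\hat f(u)|+|\hat f(v)|\big)\Big\},\\
\tau(f)&=\Big(\sum_{n\in\N}2^{-n-1}f(n)^2\Big)^{1/2},\\
\|f\|_G&=\nu(f)+\tau(f).
\end{align*}
Both $\nu$ and $\tau$ are norms, and $(\X_\A,\tau)$ is separable since it embeds isometrically into $\ell_2$. We have $\frac12\|f\|_\infty\leq\nu(f)\leq\|f\|_G\leq3\|f\|_\infty$, so $\nu$ and $\|\ \|_G$ are equivalent to the supremum norm.

\begin{lemma}\label{nu} Let $r,\varepsilon>0$, and suppose that $f_\xi\in\X_\A$ and $\nu(f_\xi)\leq r$ for $\xi<\omega_1$. Then $\nu(f_\xi-f_\zeta)\leq r+\varepsilon$ for some $\xi\neq\zeta$.
\end{lemma}
\begin{proof} For each $\xi$ choose $g_\xi$ with $\nu(f_\xi-g_\xi)<\varepsilon/3$ of the form
$$g_\xi=h+\sum_{i<k}q_i1_{A_{v^\xi_i}\setminus m}.$$
Here $h$ is finitely supported and rational valued, the $q_i$ are rational, and the sets $A_{v^\xi_i}\setminus m$ for $i<k$ are pairwise disjoint. Passing to an uncountable set of indices, we may assume that $h$, $k$, $m$ and the $q_i$ do not depend on $\xi$. We may also assume that there is $I\subseteq k$ such that $v^\xi_i$ does not depend on $\xi$ for $i\notin I$, while the sets $F_\xi=\{v^\xi_i:i\in I\}$ are pairwise disjoint. If $I=\emptyset$, then all the $g_\xi$ are equal and we are done.

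Otherwise choose $\xi\neq\zeta$ with no edge between $F_\xi$ and $F_\zeta$. Put $d=g_\xi-g_\zeta$ and $M=\max(\nu(g_\xi),\nu(g_\zeta))$. As $\hat g_\xi(v^\xi_i)=q_i$, we have $|q_i|\leq M$ for all $i$, and so $\frac12\|d\|_\infty\leq M$. The function $\hat d$ equals $\hat g_\xi$ on $F_\xi$, equals $-\hat g_\zeta$ on $F_\zeta$, and vanishes elsewhere. So $|\hat d(v)|\leq M$ for all $v$. An edge $\{u,v\}$ meets at most one of $F_\xi$ and $F_\zeta$, so $|\hat d(u)|+|\hat d(v)|\leq M$. Thus $\nu(d)\leq M\leq r+\varepsilon/3$, and $\nu(f_\xi-f_\zeta)\leq r+\varepsilon$.
\end{proof}

\begin{proposition}\label{zfc-ccc} The unit sphere of $(\X_\A,\|\ \|_G)$ contains no uncountable $1$-separated set.
\end{proposition}
\begin{proof} Let $\mathcal U$ be an uncountable subset of the sphere. As $\tau$ is a separable norm, we may shrink $\mathcal U$ and find $\delta>0$ such that $\tau(f)>\delta$ and $\tau(f-g)<\delta/3$ for all $f,g\in\mathcal U$. Then $\nu(f)\leq1-\delta$ for $f\in\mathcal U$. By Lemma \ref{nu} there are distinct $f,g\in\mathcal U$ with $\nu(f-g)\leq1-2\delta/3$. Hence $\|f-g\|_G<1$.
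\end{proof}

\begin{proposition}\label{zfc-sigma} For no $r<2$ is the unit sphere of $(\X_\A,\|\ \|_G)$ the union of countably many sets of diameter at most $r$.
\end{proposition}
\begin{proof} Given $r<2$, choose $m$ with $2/(1+2^{-m/2})>r$. For $v\in2^\N$ put $f_v=1_{A_v\setminus m}$ and $g_v=f_v/\|f_v\|_G$. We have $\nu(f_v)=1$ and $\tau(f_v)\leq2^{-m/2}$. So if $\{u,v\}$ is an edge, then
$$\|g_u-g_v\|_G\geq\frac1{\|f_u\|_G}+\frac1{\|f_v\|_G}\geq\frac2{1+2^{-m/2}}>r.$$
By Lemma \ref{graph} (1), in any countable cover of the sphere some member contains $g_u$ and $g_v$ for an edge $\{u,v\}$.
\end{proof}

\section{A counterexample under the continuum hypothesis}

In this section we prove Theorem \ref{thm-ch}. The construction is a weighted version of the Kunen line (see \cite{jkr, negrepontis}): along a sequence attached to a point $\gamma$, our basic function for $\gamma$ takes the value $1/2$ instead of $1$.

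Identify $\omega_1$ with a subset of $2^\N$. Throughout the section $\omega_1$ carries the topology inherited from $2^\N$, while $<$ is the order of the ordinals. Let $\B$ be the countable algebra of the traces on $\omega_1$ of the clopen subsets of $2^\N$. For $\gamma<\omega_1$ and $n\in\N$ put
$$R_n(\gamma)=\{\eta\in\omega_1\setminus\{\gamma\}:\Delta(\eta,\gamma)=n\}\in\B.$$

\begin{lemma}\label{ladders} Assume \CH. There are sets $L_\gamma\subseteq\gamma$ for $\gamma<\omega_1$ such that
\begin{enumerate}
\item $|L_\gamma\cap R_n(\gamma)|\leq1$ for all $\gamma$ and $n$,
\item if $a_\xi\in\omega_1^k$ for $\xi<\omega_1$ are strictly increasing tuples with $\max a_\xi<\min a_\zeta$ for $\xi<\zeta$, then there are $\xi<\zeta$ such that $a_\xi(i)\in L_{a_\zeta(i)}$ for all $1\leq i\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof} By \CH\ we can list as $(D_\mu)_{\mu<\omega_1}$ all countable subsets of the finite powers of $\omega_1$. Suppose that $L_\beta$ is defined for all $\beta<\gamma$. Consider the countably many sets of the form
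$$\gamma\cap\{d(i):d\in D_\mu,\ d(j)\in L_{\gamma_j}\text{ for }j<i,\ d(j)\in V_j\text{ for }j>i\},\leqno(*)$$
where $\mu<\gamma$, $D_\mu\subseteq\omega_1^k$, $1\leq i\leq k$, $\gamma_1,\dots,\gamma_{i-1}<\gamma$ and $V_{i+1},\dots,V_k\in\B$. Each of them which has $\gamma$ in its closure meets $R_n(\gamma)$ for infinitely many $n$. So we can choose $L_\gamma\subseteq\gamma$ which satisfies (1) and meets all such sets.

Let $(a_\xi)$ be as in (2). There is $\eta<\omega_1$ such that $D=\{a_\xi:\xi<\eta\}$ is dense in $\{a_\xi:\xi<\omega_1\}$. Let $D=D_\mu$, and fix $\zeta\geq\eta$ such that $a_\zeta=(\gamma_1,\dots,\gamma_k)$ with $\gamma_1>\mu$. All entries of the members of $D$ are below $\gamma_1$. We prove the following by induction on $0\leq i\leq k$: whenever $\gamma_j\in V_j\in\B$ for $j>i$, there is $d\in D$ such that $d(j)\in L_{\gamma_j}$ for $j\leq i$ and $d(j)\in V_j$ for $j>i$.

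For $i=0$ this holds by the density of $D$. If it holds for $i-1$, then by varying $V_i$ we see that $\gamma_i$ is in the closure of the set $(*)$ for $\gamma=\gamma_i$. So $L_{\gamma_i}$ meets that set, which is the statement for $i$. The case $i=k$ gives (2).
\end{proof}

Define $x_\gamma\in\ell_\infty(\omega_1)$ by recursion on $\gamma<\omega_1$. Put $x_\gamma(\gamma)=1$, and for $\eta\in R_n(\gamma)$ put
$$x_\gamma(\eta)=\begin{cases}\frac12x_\xi(\eta)&\text{if }L_\gamma\cap R_n(\gamma)=\{\xi\},\\ 0&\text{if }L_\gamma\cap R_n(\gamma)=\emptyset.\end{cases}$$
By induction on $\gamma$ we obtain:
\begin{enumerate}[(a)]
\item $0\leq x_\gamma(\eta)\leq1/2$ for $\eta\neq\gamma$, and $x_\gamma(\eta)=0$ for $\eta>\gamma$,
\item $x_\gamma(\xi)=1/2$ for $\xi\in L_\gamma$,
\item the support $\{\eta:x_\gamma(\eta)\neq0\}$ is closed.
\end{enumerate}
For (c), note that the support contains $\gamma$, and meets each of the clopen sets $R_n(\gamma)$ in a closed set.

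Let $\X$ be the closed span of $\{x_\gamma1_V:\gamma<\omega_1,\ V\in\B\}$ in $\ell_\infty(\omega_1)$. Every element of $\X$ has countable support.

\begin{proposition}\label{ch-equi} The set $\{x_\gamma:\gamma<\omega_1\}$ is a $1$-equilateral subset of $S_\X$, and $S_\X$ is not covered by countably many balls of radii less than $1$.
\end{proposition}
\begin{proof} The functions $x_\gamma$ take values in $[0,1]$, and $(x_\gamma-x_\beta)(\gamma)=1$ for $\beta<\gamma$. This gives the first part. Any countably many elements of $\X$ vanish at a common point $\gamma$, and then $x_\gamma$ is at distance at least $1$ from each of them.
\end{proof}

\begin{lemma}\label{normal} Every rational linear combination $z$ of functions $x_\gamma1_V$ can be written as $z=\sum_{i<k}c_ix_{\gamma_i}1_{V_i}$, where the $c_i$ are nonzero rationals, the sets $V_i\in\B$ are pairwise disjoint, and $\gamma_i\in V_i$.
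\end{lemma}
\begin{proof} The empty combination is of this form. Otherwise let $z=\sum_jb_jx_{\delta_j}1_{U_j}$, and proceed by induction on $\gamma=\max_j\delta_j$. By (a) and (c) there is $m$ such that the neighborhood $V=\omega_1\setminus\bigcup_{n<m}R_n(\gamma)$ of $\gamma$ misses the support of each $x_{\delta_j}$ with $\delta_j<\gamma$, and each $1_{U_j}$ is constant on $V$. Then $z1_V=cx_\gamma1_V$ for a rational $c$.

On each $R_n(\gamma)$ the function $x_\gamma$ is either $0$ or $\frac12x_\xi$ for some $\xi<\gamma$. So $z-z1_V$ is a rational combination of functions $x_\delta1_U$ with $\delta<\gamma$. By the inductive hypothesis it has a representation $\sum_ic_ix_{\gamma_i}1_{V_i}$ as in the lemma. This function vanishes on $V$ and takes the value $c_i\neq0$ at $\gamma_i$. So we may replace each $V_i$ by $V_i\setminus V$. It remains to add the term $cx_\gamma1_V$ if $c\neq0$.
\end{proof}

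\begin{proposition}\label{ch-no} $S_\X$ contains no uncountable $(1+)$-separated set.
\end{proposition}
\begin{proof} Let $z_\xi\in S_\X$ for $\xi<\omega_1$. Choose
$$z'_\xi=\sum_{i<k}c_ix_{\gamma^\xi_i}1_{V_i}$$
as in Lemma \ref{normal} with $\|z_\xi-z'_\xi\|<1/8$. Passing to an uncountable set of indices, we may assume that $k$, the $c_i$ and the $V_i$ do not depend on $\xi$. Note that $|c_i|=|z'_\xi(\gamma^\xi_i)|\leq9/8$.

Thinning out further, we may assume that there is $I\subseteq k$ such that:
\begin{itemize}
\item for $i\notin I$ the ordinal $\gamma^\xi_i$ does not depend on $\xi$,
\item the relative order of the ordinals $\gamma^\xi_i$ for $i\in I$ does not depend on $\xi$,
\item for $\xi<\zeta$ and $i\in I$, the ordinal $\gamma^\zeta_i$ is above the support of $z_\xi$ and above all the $\gamma^\xi_j$.
\end{itemize}
By Lemma \ref{ladders} there are $\xi<\zeta$ with $\gamma^\xi_i\in L_{\gamma^\zeta_i}$ for all $i\in I$. (If $I=\emptyset$, any $\xi<\zeta$ will do.) We show that $|z_\xi(\eta)-z_\zeta(\eta)|\leq1$ for all $\eta<\omega_1$.

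If $\eta=\gamma^\zeta_i$ for some $i\in I$, then $z_\xi(\eta)=0$ and the inequality is clear. For any other $\eta$, either $z'_\xi(\eta)=z'_\zeta(\eta)$, or $\eta\in V_i$ for some $i\in I$ and
$$z'_\xi(\eta)-z'_\zeta(\eta)=c_i\big(x_{\gamma^\xi_i}(\eta)-x_{\gamma^\zeta_i}(\eta)\big).$$
If $\eta=\gamma^\xi_i$, the expression in parentheses equals $1/2$ by (b). Otherwise it is the difference of two numbers in $[0,1/2]$ by (a). In all these cases
$$|z_\xi(\eta)-z_\zeta(\eta)|\leq\frac9{16}+\frac14<1.$$
Hence $\|z_\xi-z_\zeta\|\leq1$.
\end{proof}

\section{Questions}

The space of Theorem \ref{thm-zfc} has density $\cc$, so a local form of the question of \cite{ghk} remains.

\begin{question}\label{q-omega1} Does \PFA\ imply that the unit sphere of every Banach space of density $\omega_1$ either contains an uncountable $(1+)$-separated set or is a countable union of sets of diameters less than $1$?
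\end{question}

The proof of Theorem \ref{thm-dich} uses more than $\MA$ only through Theorem \ref{copy}.

\begin{question} Does $\MA$ imply the conclusion of Theorem \ref{thm-dich}?
\end{question}

\begin{question} What is the optimal constant in Proposition \ref{copy-sep}?
\end{question}

\end{document}
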